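\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\ee}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Hm}{{\mathcal H}}
\newcommand{\di}{\diamondsuit}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title{Steiner symmetrization in curved spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52A55; secondary: 52A38, 53C20}
\keywords{convex body, Steiner symmetrization, Schwarz symmetrization, spherical space, hyperbolic space, Riemannian product}

\begin{abstract}
Symmetrizations of convex bodies in a Riemannian manifold are studied that act along an arbitrary smooth fibration. It is shown that if such a symmetrization is monotonic and preserves volume and convexity, then the manifold is locally a Riemannian product with the fibers as one factor. In particular, Steiner and Schwarz symmetrization have no such counterparts in spherical or hyperbolic space. A related rigidity theorem excludes continuous Steiner symmetrization. In these spaces, from dimension three on, no mirror symmetric family of curves yields a Steiner symmetrization that keeps even the centrally symmetric convex bodies convex. Examples show that the hypotheses are needed.
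\end{abstract}

\maketitle

\section{Introduction}

Steiner symmetrization slides each chord of a convex body in $\R^n$, parallel to a given direction, until its midpoint lies in a given hyperplane. Three facts account for much of its usefulness: it respects inclusion, it preserves volume, and it produces a convex body. Together they lead to the isoperimetric, Brunn--Minkowski, and Blaschke--Santal\'o inequalities, and to extremal properties of ellipsoids for inscribed and random polytopes; see \cite[Chapter~9]{Gru} and \cite[Chapter~10]{Sch}.

For forty years there have been attempts to carry the process over to spherical and hyperbolic space. B\"or\"oczky \cite{Bor} moved chords along the great circles orthogonal to a great sphere, which preserves neither volume nor convexity. J.~Schneider \cite{JS}, working in hyperbolic space, used the curves equidistant from a line, and so preserved volume but lost convexity. Leichtweiss \cite{Lei} found a condition on a planar body under which convexity survives this process, and John \cite{Joh} studied a similar one in symmetric spaces. Lin and Wu \cite{LW} symmetrized in a Euclidean model and then rescaled. Basit, Hoehner, L\'angi, and Ledford \cite{BHLL}, whose introduction reviews the subject, developed the spherical form of Schneider's process. They showed that it preserves the convexity of centrally symmetric bodies in $S^2$, but not in $S^n$ for $n\ge3$.

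Each of these works concerns one particular construction. They leave open whether a better choice of curves, or of the way the chords are moved, would retain all three facts. We answer this question, and do so for all Riemannian manifolds. We allow any smooth fibration over any submanifold, and any rule that turns the sections of a body by the fibers into arcs or balls attached to that submanifold. (The precise definition is in Section~\ref{symm}.) Our main result is that {\em if such a symmetrization is monotonic and preserves volume and convexity, then the manifold is locally a Riemannian product with the fibers as one factor.} When the fibers are curves, there is a converse: {\em a Riemannian manifold locally admits a Steiner symmetrization with the three properties if and only if it locally splits off a line.} Thus there is none in spherical or hyperbolic space, even for the bodies inside an arbitrarily small ball.

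For some applications it would be enough to symmetrize bodies with a given center of symmetry. This is how Basit, Hoehner, L\'angi, and Ledford obtain their version of Sas's theorem in $S^2$. We show that their counterexample in higher dimensions is not caused by their choice of curves: {\em in spherical or hyperbolic space of dimension $n\ge3$, Steiner symmetrization along any mirror symmetric smooth family of curves destroys the convexity of some centrally symmetric polytope.}

Section~\ref{symm} contains the definitions and some examples. The names of the properties follow Bianchi, Gardner, and Gronchi \cite{BGG}, who characterized Euclidean Steiner symmetrization by them. From \cite[Section~10]{BGG} we take the device of applying monotonicity and volume preservation to a part of a body, in order to locate the volume of its symmetral. There the parts are cut out by cylinders, which along curved fibers need not be convex. In Section~\ref{cones} we use thin cones instead. These nearly give equality in a volume comparison of Bishop--Gromov type, and this forces the fibration to map geodesics to geodesics at constant speed. The splitting theorem, Theorem~\ref{main}, is deduced in Section~\ref{products}.

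Section~\ref{constant} is about spaces of constant curvature. Corollary~\ref{invariant} there assumes no fibration at all, Corollary~\ref{mink} concerns the spherical analogue of Minkowski symmetrization, and Theorem~\ref{rigid} covers continuous symmetrization. Centrally symmetric bodies are treated in Section~\ref{central}. Our results do not exclude every conceivable operation on convex bodies, and Section~\ref{problems} records some cases that they leave open.

\section{Preliminaries}\label{prelim}

Throughout, $M$ is a smooth Riemannian manifold of dimension $n\ge2$, with distance $d$ and volume $V$. We write $B(x,r)$ for the closed ball with center $x$ and radius $r$, $\Hm^k$ for $k$-dimensional Hausdorff measure, and $\alpha_k$ for the volume of the unit ball in $\R^k$.

We assume that $M$ is {\em simple}: any two points $x,y$ are joined by a unique geodesic {\em segment} $[x,y]$, which has length $d(x,y)$ and depends smoothly on its endpoints. Our results are local, and every point of a Riemannian manifold has a simple neighborhood. A set is {\em convex} if it contains $[x,y]$ whenever it contains $x$ and $y$. Sufficiently small balls are compact and convex, locally uniformly in the center. For these facts see \cite[Section~IV.3]{KN}. A {\em convex body} is a compact convex set with interior points, and $\K(W)$ is the class of convex bodies contained in a nonempty open set $W\subset M$.

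Let $P:W\to M$ be smooth, let $\gamma$ be the geodesic with $\gamma'(0)=v$, and put $c=P\circ\gamma$. The covariant acceleration $c''(0)$ equals $\nabla dP(v,v)$, where $\nabla dP$ is a symmetric bilinear form. If this form vanishes, $P$ is called {\em totally geodesic}. In that case $dP$ takes parallel vector fields along curves to parallel vector fields, so its kernel is invariant under parallel transport; compare \cite{Vil}. We shall use the local form of de Rham's theorem \cite[Section~IV.5]{KN}: if a field of $k$-dimensional tangent subspaces is invariant under parallel transport, then each point has a neighborhood isometric to a product $M_1\times M_2$, where $\dim M_2=k$ and the subspaces are tangent to the sets $\{y\}\times M_2$.

For $\kappa=\pm1$, let $\M^n_\kappa=\{x\in\R^n:1+\kappa|x|^2>0\}$ be the projective model of an open hemisphere of $S^n$ (if $\kappa=1$) or of hyperbolic space (if $\kappa=-1$). Its segments are the Euclidean ones, and its volume has density
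\begin{equation}\label{density}
w(x)=(1+\kappa|x|^2)^{-(n+1)/2}.
\end{equation}
In this model we write points as $(x,s)\in\R^{n-1}\times\R$, denote the origin by $o$, and take $H=\{s=0\}$, which we identify with a subset of $\R^{n-1}$. The reflections in $H$ and in $o$ are the Euclidean ones, and sets invariant under them are called {\em $H$-symmetric} and {\em $o$-symmetric}, respectively. The orthogonal projection on $H$ is $P_H(x,s)=x$.

\section{Symmetrization along a fibration: Properties and examples}\label{symm}

Let $i\in\{1,\dots,n-1\}$ and let $H$ be a smooth embedded $i$-dimensional submanifold of $M$. By a {\em fibration} over $H$ we mean a smooth submersion $P:M\to H$ that is the identity on $H$ and whose {\em fibers} $F_y=P^{-1}(y)$ are diffeomorphic to $\R^{n-i}$. Neither $H$ nor the fibers need be totally geodesic, and they need not meet orthogonally.

Consider a map $\di:\K(W)\to\K(M)$. Preservation of convexity is built into this notation. We use the following properties, required to hold for all $K,L\in\K(W)$.

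\smallskip

1. ({\em Monotonic}) \quad If $K\subset L$, then $\di K\subset\di L$.

2. ({\em Volume preserving}) \quad $V(\di K)=V(K)$.

3. ({\em Steiner type along $P$}) \quad We have $i=n-1$ and $P(\di K)=P(K)$, and for $y\in P(K)$, the set $(\di K)\cap F_y$ is a possibly degenerate arc containing $y$.

4. ({\em Schwarz type along $P$}) \quad We have $P(\di K)=P(K)$, and for $y\in P(K)$, the set $(\di K)\cap F_y$ is a possibly degenerate closed ball with center $y$ in the intrinsic metric of $F_y$.

\smallskip

A map with property 3 or 4 is a {\em symmetrization along $P$}. Note that then $P(K)\subset\di K$. Nothing is assumed about the size of the arcs or balls, and the arcs need not be centered at $y$. Thus Blaschke's shaking process, which places each chord with one endpoint in $H$, is also of Steiner type.

In the examples below, $M=\M^n_\kappa$ and $W$ is a small neighborhood of $o$. We write $S_H$ for Euclidean Steiner symmetrization in the model.

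\begin{ex}\label{exmodel}
{\em The map $\di K=S_HK$ is monotonic and of Steiner type along $P_H$. \qed}
\end{ex}

\begin{ex}\label{exscale}
{\em Let $\di K=\{(x,\lambda_Ks):(x,s)\in S_HK\}$, where $\lambda_K>0$ is chosen so that $V(\di K)=V(K)$. Such a number exists because $w$ is close to $1$ near $o$. This map, a variant of that in \cite{LW}, is volume preserving and of Steiner type along $P_H$. \qed}
\end{ex}

\begin{ex}\label{exball}
{\em Let $\di K$ be the ball with center $o$ and volume $V(K)$. Then $\di$ is monotonic and volume preserving. \qed}
\end{ex}

\begin{ex}\label{exfiber}
{\em Let $P$ be a smooth map from a neighborhood of $o$ to $H$ such that $P(x,0)=x$ and $P(x,-s)=P(x,s)$. Then $(x,s)\mapsto(P(x,s),s)$ is a diffeomorphism near $o$. Its inverse has the form
$$\Psi(y,s)=(\psi(y,s),s),\qquad (y,s)\in W_0\times(-a,a),$$
where $\psi(y,0)=y$ and $\psi$ is even in $s$. In these coordinates, volume has the density
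$$J(y,s)=w(\Psi(y,s))\det D_y\psi(y,s),$$
which is also even in $s$. Let $W$ be the image of $\Psi$. For $K\in\K(W)$ and $y\in P(K)$, define $s^*(y)\ge0$ by
\begin{equation}\label{cavalieri}
\int_{-s^*(y)}^{s^*(y)}J(y,s)\,ds=\int_{\{s:\,\Psi(y,s)\in K\}}J(y,s)\,ds,
\end{equation}
and let
$$S_PK=\{\Psi(y,s):y\in P(K),\ |s|\le s^*(y)\}.$$
We call $S_PK$ the {\em Steiner symmetral of $K$ along $P$}. It is monotonic in $K$, has volume $V(K)$ by Fubini's theorem, and has the sections described in property 3. However, it need not be convex. When the fibers are the curves equidistant from the line through $o$ orthogonal to $H$, we obtain the processes of \cite{BHLL,Lei,JS}. \qed}
\end{ex}

\section{Thin cones}\label{cones}

Let $\gamma$ be a unit speed geodesic with $\gamma(0)\in W$. A parallel orthonormal frame along $\gamma$ gives Fermi coordinates $(t,z)\in\R\times\R^{n-1}$, in which $\gamma(t)=(t,0)$. Fix $a>0$ such that they are defined for $|t|,|z|\le a$ and this region lies in $W$. On $\gamma$ the metric is Euclidean and the Christoffel symbols vanish. Hence there is a $C_0>0$ such that every geodesic $(t(\tau),z(\tau))$ in the region satisfies
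\begin{equation}\label{geod}
|t''|,\ |z''|\le C_0|z|\,(t'^2+|z'|^2).
\end{equation}
Fix $\omega>\pi/a$ with $\omega^2>4C_0$, put $f(t)=\sin\omega t$, and for $0<\ee<a$ let
$$T_\ee=\{(t,z):0\le t\le\pi/\omega,\ |z|\le\ee f(t)\}.$$
For $0<t_1<t_2<\pi/\omega$, define
\begin{equation}\label{cone}
K_\ee(t_1,t_2)=T_\ee\cap B\left(\gamma\Big(\frac{t_1+t_2}2\Big),\frac{t_2-t_1}2\right).
\end{equation}
As $\ee\to0$, these compact sets decrease to the segment $\gamma([t_1,t_2])$. By the triangle inequality, they increase with the interval $[t_1,t_2]$.

\begin{lem}\label{convex}
There is a $\delta_0>0$ such that if $0<t_1<t_2\le\delta_0$, then $K_\ee(t_1,t_2)\in\K(W)$ for all sufficiently small $\ee$, and
\begin{equation}\label{volume}
\lim_{\ee\to0}\ee^{1-n}V(K_\ee(t_1,t_2))=\alpha_{n-1}\int_{t_1}^{t_2}f(t)^{n-1}\,dt.
\end{equation}
\end{lem}

\begin{proof}
Choose $\delta_0<\pi/\omega$ so small that the balls in \eqref{cone} are convex, and write $K_\ee=K_\ee(t_1,t_2)$. For each $\eta>0$ and small $\ee$, the set $K_\ee$ contains the part of $T_\ee$ where $t_1+\eta\le t\le t_2-\eta$, and lies in the part where $t_1-\eta\le t\le t_2+\eta$. The volume density equals $1$ on $\gamma$, so \eqref{volume} follows.

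It remains to show that $[x,y]\subset T_\ee$ for $x,y\in K_\ee$. As $\ee\to0$, all such segments lie in an arbitrarily small neighborhood of $\gamma([t_1,t_2])$. So for small $\ee$, we have $0<t<\pi/\omega$ on each of them, and the maximum $\lambda$ of $|z|/f(t)$ on each of them satisfies $\lambda\omega\le1$.

Suppose that $\lambda>\ee$. Parametrize $[x,y]$ by arc length and put $r=|z|$. Then $r-\lambda f(t)$ attains its maximum, zero, at a point between $x$ and $y$. There we have
$$0<r=\lambda f(t)\le1/\omega\qquad\text{and}\qquad|r'|=\lambda|f'(t)t'|\le|t'|.$$
With $q^2=|z'|^2-r'^2\ge0$, it follows that $t'^2+|z'|^2\le2t'^2+q^2$. In particular, $t'$ and $q$ are not both zero. Now $r''=(q^2+z\cdot z'')/r$, $f''=-\omega^2f$, and $\lambda|f'|\le1$. Therefore \eqref{geod} gives
\begin{align*}
(r-\lambda f(t))''&\ge\frac{q^2}r+\omega^2rt'^2-2C_0r(2t'^2+q^2)\\
&\ge r\left((\omega^2-2C_0)q^2+(\omega^2-4C_0)t'^2\right)>0.
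\end{align*}
This is impossible at a maximum. Hence $\lambda\le\ee$, as required.
\end{proof}

The next lemma is an elementary local form of the Bishop--Gromov inequality.

\begin{lem}\label{growth}
For each $p\in M$ there are $r_1,C_1>0$ with the following property. If $L\in\K(M)$, $x\in L\cap B(p,r_1)$, $0<r\le R\le r_1$, and $L\subset B(x,R)$, then
$$V(L\cap B(x,r))\ge(1-C_1R^2)\left(\frac rR\right)^nV(L).$$
\end{lem}

\begin{proof}
In normal coordinates at $x$, the volume density on $B(x,R)$ lies between $1-CR^2$ and $1+CR^2$, where $C$ is independent of $x$ near $p$. In these coordinates $L$ is star-shaped about the origin, so its dilate by the factor $r/R$ lies in $L\cap B(x,r)$. We may take $C_1=2C$.
\end{proof}

The following lemma is the main step. In it, $P$ need not be a fibration.

\begin{lem}\label{key}
Let $\di:\K(W)\to\K(M)$ be monotonic and volume preserving, let $P:W\to M$ be smooth, and let $v$ be a unit tangent vector at a point of $W$ with $dP(v)\ne0$. Suppose that for both geodesics $\gamma$ with $\gamma'(0)=\pm v$, we have
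\begin{equation}\label{follow}
\bigcap_{\ee}\di K_\ee(t_1,t_2)=P(\gamma([t_1,t_2]))
\end{equation}
whenever $0<t_1<t_2$ and $t_2$ is sufficiently small, the intersection being over small $\ee>0$. Then $\nabla dP(v,v)=0$.
\end{lem}

\begin{proof}
Let $\gamma'(0)=v$ and $c=P\circ\gamma$. Take $\delta>0$ so small that $c$ is an embedding on $[0,2\delta]$. By \eqref{follow}, the arc $c([t_1,2\delta])$ is convex for $0<t_1<2\delta$, so it is the segment joining its endpoints. Letting $t_1\to0$, we see that $c([0,2\delta])$ is a segment. In particular,
\begin{equation}\label{parallel}
c''(0)\ \text{is a multiple of}\ c'(0).
\end{equation}
Let $\ell(t)=d(c(0),c(t))=\int_0^t|c'|$. Then
\begin{equation}\label{taylor}
\ell(t)=a_1t+a_2t^2+O(t^3),\quad\text{where } a_1=|c'(0)|\ \text{ and }\ 2a_1a_2=\langle c'(0),c''(0)\rangle.
\end{equation}

Fix $0<t_1<\delta$, and put
$$L_\ee=\di K_\ee(t_1,2\delta),\qquad L'_\ee=\di K_\ee(\delta,2\delta),\qquad x=c(t_1).$$
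Then $L'_\ee\subset L_\ee$ by monotonicity, and $x\in L_\ee$ by \eqref{follow}. For a small $\eta>0$, let
$$r=\ell(\delta)-\ell(t_1)-\eta\qquad\text{and}\qquad R=\ell(2\delta)-\ell(t_1)+\eta.$$
The compact sets $L_\ee$ and $L'_\ee$ decrease to $c([t_1,2\delta])$ and $c([\delta,2\delta])$, respectively. So for small $\ee$ we have $L_\ee\subset B(x,R)$ and $L'_\ee\cap B(x,r)=\emptyset$. If $\delta$ is small enough, Lemma~\ref{growth} with $p=c(0)$ applies and gives
$$1-\frac{V(L'_\ee)}{V(L_\ee)}\ge\frac{V(L_\ee\cap B(x,r))}{V(L_\ee)}\ge(1-C_1R^2)\left(\frac rR\right)^n.$$
Since $\di$ preserves volume, \eqref{volume} yields the limit of the left-hand side as $\ee\to0$. Letting next $\eta\to0$ and $t_1\to0$, we obtain
\begin{equation}\label{midpoint}
\frac{\int_0^\delta f(t)^{n-1}\,dt}{\int_0^{2\delta}f(t)^{n-1}\,dt}\ge\left(1-C_1\ell(2\delta)^2\right)\left(\frac{\ell(\delta)}{\ell(2\delta)}\right)^n.
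\end{equation}

Since $f(t)=\omega t+O(t^3)$, the left-hand side of \eqref{midpoint} is $2^{-n}(1+O(\delta^2))$ as $\delta\to0$. By \eqref{taylor}, the right-hand side is $2^{-n}(1-na_2\delta/a_1+O(\delta^2))$. Therefore $a_2\ge0$, that is, $\langle c'(0),c''(0)\rangle\ge0$. Replacing $v$ by $-v$ changes the sign of $c'(0)$ and leaves $c''(0)$ unchanged, so $\langle c'(0),c''(0)\rangle=0$. Together with \eqref{parallel}, this gives $c''(0)=0$.
\end{proof}

\section{The role of Riemannian products}\label{products}

We first check that a symmetrization along a fibration flattens thin cones onto $H$.

\begin{lem}\label{flat}
Let $P$ be a fibration over $H$ and let $\di:\K(W)\to\K(M)$ be a monotonic and volume preserving symmetrization along $P$. If $\gamma$ is a unit speed geodesic with $\gamma(0)\in W$ and $dP(\gamma'(0))\ne0$, then \eqref{follow} holds whenever $0<t_1<t_2$ and $t_2$ is sufficiently small.
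\end{lem}

\begin{proof}
Let $t_2\le\delta_0$ be so small that $dP(\gamma'(t))\ne0$ on $[0,t_2]$. Write $K_\ee=K_\ee(t_1,t_2)$, $I=\gamma([t_1,t_2])$, and $D=\bigcap_\ee\di K_\ee$. Since $P(K_\ee)\subset\di K_\ee$ and $P(\di K_\ee)=P(K_\ee)$, we have
$$P(I)\subset D\qquad\text{and}\qquad P(D)\subset\bigcap_\ee P(K_\ee)=P(I).$$
So it suffices to prove that $D\subset H$.

Suppose that $x\in D\setminus H$, and let $y=P(x)\in P(I)$. If $\di$ is of Steiner type, let $E$ be the arc of $F_y$ from $y$ to $x$. If it is of Schwarz type, let $E$ be the intrinsic ball in $F_y$ with center $y$ and radius the intrinsic distance from $y$ to $x$. In either case $E\subset\di K_\ee$ for all small $\ee$, and $E$ meets each neighborhood of $y$ in a set of positive $\Hm^{n-i}$-measure.

Let $\mu:F_y\times H\to M$ take a pair of points to the midpoint of the segment joining them. Its differential at $(y,y)$ is $(\xi,\eta)\mapsto(\xi+\eta)/2$. This is invertible, because $T_yF_y$ and $T_yH$ are the kernel and image of the projection $dP_y$. Hence there are neighborhoods $N_1$ of $y$ in $F_y$ and $N_2$ of $y$ in $H$ such that on $N_1\times N_2$, the map $\mu$ is injective with Jacobian at least some $c_1>0$. The convex body $\di K_\ee$ contains both $E$ and $P(K_\ee)$, so
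\begin{equation}\label{lower}
V(\di K_\ee)\ge c_1\,\Hm^{n-i}(E\cap N_1)\,\Hm^i(P(K_\ee)\cap N_2).
\end{equation}

Choose $t_0\in(t_1,t_2)$ with $P(\gamma(t_0))\in N_2$. Since $P$ is a submersion and $dP(\gamma'(t_0))\ne0$, there is an $(i-1)$-dimensional subspace $Z$ of $\R^{n-1}$ such that the restriction of $P$ to $\{(t,z):z\in Z\}$ is a diffeomorphism from a neighborhood of $(t_0,0)$ onto an open subset of $N_2$. This neighborhood meets $K_\ee$ in a set whose $\Hm^i$-measure is at least a positive constant times $\ee^{i-1}$. By \eqref{lower}, there is therefore a $c_2>0$ such that
$$V(K_\ee)=V(\di K_\ee)\ge c_2\ee^{i-1}$$
for small $\ee$. As $i<n$, this contradicts \eqref{volume}.
\end{proof}

\begin{thm}\label{main}
Let $i\in\{1,\dots,n-1\}$ and let $P$ be a fibration of $M$ over an $i$-dimensional submanifold. Suppose that there is a monotonic and volume preserving symmetrization $\di:\K(W)\to\K(M)$ along $P$. Then $P$ is totally geodesic on $W$. Moreover, each point of $W$ has a neighborhood isometric to a Riemannian product $M_1\times M_2$, where $\dim M_1=i$ and the sets $\{y\}\times M_2$ are open pieces of fibers of $P$.
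\end{thm}

\begin{proof}
By Lemmas~\ref{key} and~\ref{flat}, we have $\nabla dP(v,v)=0$ for each unit vector $v$ at a point of $W$ with $dP(v)\ne0$. These vectors are dense among the unit vectors, so $\nabla dP=0$ on $W$ by continuity and polarization. Hence the kernel of $dP$, which is the tangent space to the fibers, is invariant under parallel transport in $W$. The result follows from de Rham's theorem.
\end{proof}

\begin{cor}\label{charac}
Let $p$ be a point in a Riemannian manifold of dimension $n\ge2$. The following are equivalent:

{\rm (i)} There are a simple neighborhood $M$ of $p$, a fibration $P$ of $M$ over a hypersurface, and an open set $W\subset M$ containing $p$, for which there is a monotonic and volume preserving map $\di:\K(W)\to\K(M)$ of Steiner type along $P$.

{\rm (ii)} Some neighborhood of $p$ is isometric to a Riemannian product $H\times(-a,a)$.
\end{cor}

\begin{proof}
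The implication (i)$\Rightarrow$(ii) is the case $i=n-1$ of Theorem~\ref{main}.

(ii)$\Rightarrow$(i) After shrinking $H$, we may assume that it is simple. Let $W=M=H\times(-a,a)$ and let $P$ be the projection on $H=H\times\{0\}$. A geodesic in $M$ is a geodesic in $H$ paired with an affine function. So each $K\in\K(M)$ has the form
$$K=\{(y,s):y\in D,\ -g_2(y)\le s\le g_1(y)\},$$
where $D$ is convex and $g_1,g_2$ are upper semicontinuous and concave along geodesics. The function $g=(g_1+g_2)/2$ has the same two properties. Hence $\di K=\{(y,s):y\in D,\ |s|\le g(y)\}$ is a convex body. Clearly $\di$ is monotonic and of Steiner type, and it preserves volume by Fubini's theorem.
\end{proof}

In a Riemannian product, a plane spanned by vectors tangent to different factors has zero sectional curvature. Also, an irreducible symmetric space is not locally a product. Theorem~\ref{main} therefore gives the following.

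\begin{cor}\label{none}
Let $M$ be $\M^n_1$ or $\M^n_{-1}$ or, more generally, have positive or negative sectional curvature; or let $M$ be an open subset of an irreducible symmetric space. Then there is no monotonic and volume preserving symmetrization $\di:\K(W)\to\K(M)$ of Steiner or Schwarz type, whatever the fibration and the open set $W$.
\end{cor}

Examples~\ref{exmodel}, \ref{exscale}, and~\ref{exball} show that in Theorem~\ref{main} and Corollary~\ref{none} we cannot omit, respectively, volume preservation, monotonicity, or the assumption that $\di$ acts along a fibration. Example~\ref{exfiber} shows that the convexity of $\di K$ is needed as well. Conversely, Corollary~\ref{none} implies that each of these four examples lacks the one property not claimed for it.

\section{Spherical and hyperbolic space}\label{constant}

In constant curvature, a fibration need not be assumed if $\di$ leaves enough symmetric bodies unchanged. In the next result, $W=W_0\times(-a,a)\subset\M^n_\kappa$, where $W_0$ is an open ball in $H$ with center $o$. The passage from invariance to the equation $P_H(\di K)=P_H(K)$ follows the proof of \cite[Theorem~6.1]{BGG}.

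\begin{cor}\label{invariant}
{\rm (i)} There is no monotonic and volume preserving map $\di:\K(W)\to\K(\M^n_\kappa)$ whose values are $H$-symmetric and which fixes each $H$-symmetric body.

{\rm (ii)} Let $\kappa=1$ and let $\mathcal B$ consist of $\K(W)$ and the balls in $S^n$ of radius less than $\pi/2$ centered on the great sphere containing $H$. There is no monotonic and volume preserving map from $\mathcal B$ to the $H$-symmetric convex bodies in $S^n$ that fixes these balls.
\end{cor}

\begin{proof}
Suppose that $\di$ is such a map and let $K\in\K(W)$. We claim that
\begin{equation}\label{shadow}
P_H(\di K)\subset P_H(K).
\end{equation}
In case (i), $K$ lies in an $H$-symmetric body $P_H(K)\times[-b,b]\subset W$. This body is fixed by $\di$, so it contains $\di K$. In case (ii), if an open hemisphere centered on the great sphere contains $K$, then so does a concentric ball in $\mathcal B$, and hence the hemisphere contains $\di K$. These hemispheres include $\M^n_1$, and their traces on $\M^n_1$ include all open half-spaces orthogonal to $H$. This proves \eqref{shadow} in both cases.

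If the inclusion \eqref{shadow} is proper, choose an $(n-1)$-dimensional ball $D$ in the relative interior of $P_H(K)$ that is disjoint from $P_H(\di K)$. Then $L=K\cap P_H^{-1}(D)\in\K(W)$. By monotonicity and \eqref{shadow} for $L$, the nonempty set $P_H(\di L)$ lies in both $P_H(\di K)$ and $D$, a contradiction. So $P_H(\di K)=P_H(K)$. Since $\di K$ is convex and $H$-symmetric, $\di$ is of Steiner type along $P_H$. This contradicts Corollary~\ref{none}.
\end{proof}

In $\R^n$, Minkowski symmetrization is monotonic, fixes $H$-symmetric bodies, and preserves mean width. The {\em mean width} of a convex body $K$ in $S^n$ is, up to a constant, the invariant measure of the set of great spheres meeting $K$. Here convex bodies in $S^n$ are understood to lie in an open hemisphere.

\begin{cor}\label{mink}
Let $0<r<\pi/2$ and let $\mathcal B$ be the class of convex bodies in $S^n$ containing $B(o,r)$. There is no monotonic, mean width preserving map from $\mathcal B$ to the $H$-symmetric convex bodies in $S^n$ that fixes each $H$-symmetric member of $\mathcal B$.
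\end{cor}

\begin{proof}
Regard $S^n$ as the unit sphere in $\R^{n+1}$ and let
$$K^*=\{u\in S^n:u\cdot x\ge0\ \text{for all}\ x\in K\}.$$
This defines an involution on convex bodies that reverses inclusions and commutes with reflections. It takes $B(o,r)$ to $B(o,\pi/2-r)$. The great sphere orthogonal to $u$ misses the interior of $K$ precisely when $u\in K^*\cup(-K^*)$. So two bodies have equal mean width if and only if their images under the involution have equal volume.

Suppose that $\di$ is a map as in the statement. Then $\di K\supset B(o,r)$ for all $K\in\mathcal B$. If $W\subset B(o,\pi/2-r)$, it follows that $L\mapsto(\di(L^*))^*$ maps $\K(W)$ into $\K(\M^n_1)$ and has the properties excluded by Corollary~\ref{invariant}(i).
\end{proof}

Lemma~\ref{key} also applies to maps that move a body only part of the way to its symmetral. Let $P:W\to M$ be any smooth map. We say that $\di:\K(W)\to\K(M)$ {\em follows} $P$ if there is an open dense set $\mathcal V$ of unit tangent vectors of $W$ with this property: whenever $I\subset W$ is a segment all of whose unit tangent vectors belong to $\mathcal V$, and $(K_j)$ is a decreasing sequence in $\K(W)$ with intersection $I$, we have
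$$\bigcap_j\di K_j=P(I).$$
For example, continuous Steiner symmetrization in $\R^n$ (see \cite{Bro}) translates each chord orthogonal to $H$ so that the height of its midpoint is multiplied by a fixed $\lambda\in(0,1)$. It is monotonic and volume preserving, and it follows $P(x,s)=(x,\lambda s)$, with $\mathcal V$ the set of unit vectors not orthogonal to $H$.

\begin{thm}\label{rigid}
Let $W\subset\M^n_\kappa$ be open and connected. Suppose that $\di:\K(W)\to\K(\M^n_\kappa)$ is monotonic and volume preserving and follows a nonconstant smooth map $P$. Then there is an isometry $\phi$ of spherical or hyperbolic space, respectively, such that $\di K=\phi K$ for all $K\in\K(W)$.
\end{thm}

\begin{proof}
Replacing $\mathcal V$ by $\mathcal V\cap(-\mathcal V)$, we may assume that $\mathcal V=-\mathcal V$. If $v\in\mathcal V$ and $dP(v)\ne0$, then \eqref{follow} holds, so $\nabla dP(v,v)=0$ by Lemma~\ref{key}. By continuity, $\nabla dP$ vanishes on the closure of the set where $dP\ne0$. It obviously vanishes elsewhere, so $P$ is totally geodesic.

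The kernel of $dP$ is therefore invariant under parallel transport. Since $P$ is nonconstant and $\M^n_\kappa$ is not locally a product, the kernel is trivial. Thus $P$ is a local diffeomorphism that preserves the connection, and hence the Ricci tensor. The latter is $(n-1)\kappa$ times the metric, so $P$ is a local isometry. As $W$ is connected, $P$ is the restriction of an isometry $\phi$.

Let $K\in\K(W)$. Every open subset of $K$ contains a set \eqref{cone} about a segment $I$ whose unit tangent vectors lie in $\mathcal V$. Then $\phi I\subset\di K$, by monotonicity. Since $\di K$ is closed, we obtain $\phi K\subset\di K$. These convex bodies have the same volume, so they coincide.
\end{proof}

The map in Example~\ref{exball} follows a constant map, so the assumption that $P$ is nonconstant cannot be omitted.

\section{Centrally symmetric bodies}\label{central}

The cones used above are not $o$-symmetric, so the previous results say nothing about symmetrizations defined only on $o$-symmetric bodies. Indeed, on $S^2$ the Steiner symmetral along equidistant curves of an $o$-symmetric convex body is convex; see \cite{Lei} and \cite[Section~2.3]{BHLL}. In the latter work this is shown to fail, for the same curves, when $n\ge3$. We now prove that it fails for every mirror symmetric family of curves, and in hyperbolic space as well. The notation is that of Example~\ref{exfiber}.

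\begin{thm}\label{centered}
Let $n\ge3$ and $\kappa=\pm1$. Let $P$ be a smooth map from a neighborhood of $o$ in $\M^n_\kappa$ to $H$ such that $P(x,0)=x$ and $P(x,-s)=P(x,s)$. Then every neighborhood of $o$ contains an $o$-symmetric convex polytope $K$ such that $S_PK$ is not convex.
\end{thm}

\begin{proof}
Choose $\rho>0$ such that $[-\rho,\rho]^n$ lies both in $W$ and in the given neighborhood. Since $\psi$ is even in $s$, there are smooth maps $k$ and $\psi_1$ such that
\begin{equation}\label{psi}
\psi(y,s)=y+s^2k(y)+s^4\psi_1(y,s).
\end{equation}

Let $y_0\in(-\rho,\rho)^{n-1}$ be nonzero and let $h$ be a nonzero linear form on $\R^{n-1}$. Since $n-1\ge2$, there is a linear form $m$, linearly independent of $h$, with $m(y_0)<-|h(y_0)|$. Put $u_1=m+h$ and $u_2=m-h$, so that $u_1(y_0)$ and $u_2(y_0)$ are negative. For $0<\theta<\rho$, let $K$ be the set of $(x,s)\in[-\rho,\rho]^{n-1}\times[-\theta,\theta]$ such that
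$$|s-u_1(x)|\le-u_1(y_0)\qquad\text{and}\qquad|s+u_2(x)|\le-u_2(y_0).$$
This is an $o$-symmetric polytope with $o$ in its interior. It is contained in the wedge
\begin{equation}\label{wedge}
-u_2(x-y_0)\le s\le u_1(x-y_0),
\end{equation}
and it coincides with the wedge near $(y_0,0)$.

We first describe $S_PK$ near $(y_0,0)$. By \eqref{psi}, we can choose $\theta$ so small that $|u_j(\psi(y_0,s)-y_0)|<|s|$ for $0<|s|\le\theta$ and $j=1,2$. Then the fiber over $y_0$ meets $K$ only in $(y_0,0)$. By compactness, the fibers over nearby points $y$ meet $K$ only near $(y_0,0)$. For such $y$, the implicit function theorem gives smooth functions $s_j(y)$, vanishing at $y_0$, such that
\begin{equation}\label{sj}
s_j(y)=u_j\big(\psi(y,s_j(y))-y_0\big),\qquad j=1,2.
\end{equation}
By \eqref{wedge} and the evenness of $\psi$, we have $\Psi(y,s)\in K$ if and only if $-s_2(y)\le s\le s_1(y)$.

Let $F(y,s)=J(y,0)^{-1}\int_0^sJ(y,t)\,dt$. This function is odd and strictly increasing in $s$, and $F(y,s)=s+O(s^3)$. The equation
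\begin{equation}\label{star}
2F(y,s^*(y))=F(y,s_1(y))+F(y,s_2(y))
\end{equation}
defines a smooth function $s^*$ near $y_0$. It agrees with that in \eqref{cavalieri} where the fiber meets $K$, and is negative elsewhere. The map $y\mapsto\psi(y,s^*(y))$ has the identity as its differential at $y_0$. So there is a smooth function $g$, defined near the origin of $\R^{n-1}$, such that
\begin{equation}\label{gdef}
g\big(\psi(y,s^*(y))-y_0\big)=s^*(y).
\end{equation}
Near $(y_0,0)$, the set $S_PK$ is then given by $|s|\le g(x-y_0)$. Consequently, if $S_PK$ is convex, the Hessian of $g$ is negative semidefinite at all points near the origin where $g>0$. We shall choose $y_0$ and $h$ so that this fails. Write $\eta=y-y_0$, and write $\xi$ for the argument of $g$ in \eqref{gdef}.

Suppose first that $k$ does not vanish identically on $(-\rho,\rho)^{n-1}$. Choose a nonzero $y_0$ with $k_0=k(y_0)\ne0$, and choose $h$ with $h(k_0)\ne0$. From \eqref{psi}, \eqref{sj}, and \eqref{star}, we obtain, up to terms of order $|\eta|^3$,
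$$s_j=u_j(\eta)+u_j(k_0)u_j(\eta)^2,\qquad s^*=\frac{s_1+s_2}2,\qquad\xi=\eta+m(\eta)^2k_0.$$
Therefore
\begin{align*}
g(\xi)&=m(\xi)-m(k_0)m(\xi)^2+\frac12\sum_{j=1}^2u_j(k_0)u_j(\xi)^2+O(|\xi|^3)\\
&=m(\xi)+m(k_0)h(\xi)^2+2h(k_0)m(\xi)h(\xi)+O(|\xi|^3).
\end{align*}
Since $m$ and $h$ are independent and $h(k_0)\ne0$, the quadratic part is indefinite. So the Hessian of $g$ is indefinite at all points near the origin. As $m\ne0$, these include points where $g>0$, and hence $S_PK$ is not convex.

Now suppose that $k=0$ on $(-\rho,\rho)^{n-1}$, and choose any nonzero $y_0$ and $h$. By \eqref{psi}, we have $J(y,s)=w(y,s)(1+O(s^4))$. Then \eqref{density} yields
$$F(y,s)=s+\beta(y)s^3+O(s^5),\qquad\text{where}\quad\beta(y)=-\frac{(n+1)\kappa}{6(1+\kappa|y|^2)}\ne0.$$
In this case $s_j=u_j(\eta)+O(|\eta|^4)$ and $\xi=\eta+O(|\eta|^4)$. Since $(u_1^3+u_2^3)/2-m^3=3mh^2$, it follows from \eqref{star} and \eqref{gdef} that
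$$g(\xi)=m(\xi)+3\beta(y_0)m(\xi)h(\xi)^2+O(|\xi|^4).$$
Choose $\xi_0$ with $m(\xi_0)=h(\xi_0)=1$. For small $t>0$ we have $g(t\xi_0)>0$, and the Hessian of $g$ at $t\xi_0$ is the quadratic form
$$6t\beta(y_0)(2mh+h^2)+O(t^2).$$
This is indefinite for small $t>0$, so again $S_PK$ is not convex.
\end{proof}

The planar result quoted at the start of this section shows that the restriction $n\ge3$ cannot be dropped when $\kappa=1$. Curvature enters the proof only through $\beta$. In $\R^n$, where $\beta=0$, the first case still shows that the fibers must have zero curvature where they cross $H$.

\section{Open problems}\label{problems}

The proof of Corollary~\ref{invariant}(ii) uses the fact that hemispheres are limits of balls. In hyperbolic space the corresponding limits are horoballs, which do not determine the projection of a body on $H$.

\begin{prob}
Is there a monotonic and volume preserving map from the convex bodies in hyperbolic space to the $H$-symmetric ones that fixes each ball centered on $H$?
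\end{prob}

By Corollary~\ref{none}, such a map could not be of Steiner type along any fibration.

\begin{prob}
Does Corollary~\ref{mink} have an analogue in hyperbolic space?
\end{prob}

Corollary~\ref{charac} is a converse of Theorem~\ref{main} only for one-dimensional fibers.

\begin{prob}
For which manifolds $M_2$ of dimension at least two does $\R\times M_2$ locally admit a monotonic and volume preserving symmetrization of Schwarz type along the fibers $\{y\}\times M_2$?
\end{prob}

\begin{prob}
Does the conclusion of Theorem~\ref{centered} hold in the hyperbolic plane?
\end{prob}

\begin{thebibliography}{99}

\bibitem{BHLL}
B.~Basit, S.~Hoehner, Z.~L\'angi, and J.~Ledford, {\em Steiner symmetrization on the sphere}, Indiana Univ. Math. J. {\bf 75} (2026), 769--801; arXiv:2406.10614.

\bibitem{BGG}
G.~Bianchi, R.~J. Gardner, and P.~Gronchi, {\em Symmetrization in geometry}, Adv. Math. {\bf 306} (2017), 51--88; arXiv:1603.00643.

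\bibitem{Bor}
K.~B\"or\"oczky, {\em On an extremum property of the regular simplex in $S^d$}, in: Intuitive Geometry (Si\'ofok, 1985), Colloq. Math. Soc. J\'anos Bolyai {\bf 48}, North-Holland, Amsterdam, 1987, pp.~117--121.

\bibitem{Bro}
F.~Brock, {\em Continuous Steiner-symmetrization}, Math. Nachr. {\bf 172} (1995), 25--48.

\bibitem{Gru}
P.~M. Gruber, {\em Convex and Discrete Geometry}, Springer, Berlin, 2007.

\bibitem{Joh}
D.~John, {\em Symmetrization procedures for the isoperimetric problem in symmetric spaces of noncompact type}, arXiv:math/0504405.

\bibitem{KN}
S.~Kobayashi and K.~Nomizu, {\em Foundations of Differential Geometry}, Vol.~I, Interscience, New York, 1963.

\bibitem{Lei}
K.~Leichtweiss, {\em On Steiner's symmetrization in the hyperbolic plane}, Results Math. {\bf 52} (2008), 339--346.

\bibitem{LW}
Y.~Lin and Y.~Wu, {\em Petty projection inequality on the sphere and on the hyperbolic space}, arXiv:2406.13428.

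\bibitem{JS}
J.~Schneider, {\em \"Uber die Symmetrisierung kompakter Mengen im hyperbolischen Raum}, Manuscripta Math. {\bf 60} (1988), 437--461.

\bibitem{Sch}
R.~Schneider, {\em Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge University Press, Cambridge, 2014.

\bibitem{Vil}
J.~Vilms, {\em Totally geodesic maps}, J. Differential Geometry {\bf 4} (1970), 73--79.

\end{thebibliography}

\end{document}
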